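\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\title{\bf Regions of instability and hyperbolic isometries in genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be an area-preserving homeomorphism of the sphere and let $0<\eps<1/4$.
We prove that $f$ acts hyperbolically on the $\eps$-balanced curve graph of Jia
and Webb if and only if an iterate of $f$ has a topological horseshoe whose
stable and unstable paths cut the sphere into pieces of area less than $\eps$.
In that case, collapsing a family of continua of area less than $\eps$ turns $f$
into a mixing, continuum-wise expansive homeomorphism of the sphere. This is the
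genus zero counterpart of the dynamical characterizations of hyperbolic
isometries of fine curve graphs. We also show that an area-preserving Birkhoff
region of instability with a non-degenerate rotation interval is crossed in a
time that depends on the areas of the two sets to be connected, but not on
their shapes.
\end{abstract}

\section{Introduction and statements of the results}

The regions of instability of Birkhoff \cite{birk} are the basic chaotic pieces
of a conservative annulus map. For twist maps, Mather \cite{mather} found orbits
running from one end of such a region to the other. Addas-Zanata and Tal
\cite{AT} replaced the twist condition by a non-degenerate rotation interval,
for diffeomorphisms with H\"older derivative, by showing that the region is
organized by the stable and unstable manifolds of a saddle. Pir\'an \cite{piran}
recently extended this picture to homeomorphisms. All these results start from
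two preferred ends and from rotation around them. It is natural to look for an
intrinsic form of instability, involving neither, which holds exactly when a
single chaotic region spreads over the surface.

In positive genus such a notion is provided by the fine curve graph of Bowden,
Hensel and Webb \cite{BHW}. Bowden, Hensel, Mann, Militon and Webb \cite{BHMMW}
on the torus, and Guih\'eneuf and Militon \cite{GM} in higher genus, proved that
a homeomorphism isotopic to the identity acts hyperbolically on this graph if
and only if it is pseudo-Anosov relative to a finite invariant set.
Garc\'\i a-Sassi and Tal \cite{GT1,GT2} showed that these maps have mixing,
continuum-wise expansive monotone factors. These works measure motion in the
universal cover, and so they do not apply to the sphere.

On the sphere, Jia and Webb \cite{JW} used area in place of homotopy to define a
Gromov hyperbolic graph of curves, and obtained new quasimorphisms from it. The
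main purpose of this paper is to determine which area-preserving homeomorphisms
act hyperbolically on their graph. No smoothness is assumed. We first fix some
terminology.

\vskip0.2truecm

{\bf Definitions.}

\begin{enumerate}
\item We write $\mu$ for the normalized area on $S^2$ or on
$A=S^1\times[0,1]$. A {\it continuum} is a non-empty compact connected set.

\item Let $0<\eps<1/2$. A Jordan curve of zero area in $S^2$ is
{\it $\eps$-balanced} if both complementary disks have area at least $\eps$.
These curves are the vertices of the {\it $\eps$-balanced curve graph}, and
disjoint curves are joined by an edge. (In \cite{JW} there are also edges
between curves that cross transversely twice. As observed there, the two graphs
are quasi-isometric.)

\item An area-preserving homeomorphism $f$ acts {\it hyperbolically} on this
graph if $\lim_{n\to\infty}\frac1n d(\gamma,f^n(\gamma))>0$ for a vertex
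$\gamma$, and {\it elliptically} if its orbits in the graph are bounded.

\item A {\it rectangle} $R$ is a closed topological disk with a left, a top, a
right and a bottom side. A path in $R$ is {\it horizontal} if it joins the left
side to the right side, and {\it vertical} if it joins the top to the bottom.

\item A rectangle $R$ is a {\it horseshoe} for a homeomorphism $F$ if there are
disjoint compact sets $N_1,N_2\subset R$ such that
$$
F(h\cap N_1)\cap v\neq\emptyset\quad\text{and}\quad
F(h\cap N_2)\cap v\neq\emptyset
$$
for every horizontal path $h$ and every vertical path $v$. This is a version of
the crossing condition of Kennedy and Yorke \cite{KY}.

\item A horseshoe $R\subset S^2$ for $F$ is {\it $\eps$-filling} if there is
$N\geq1$ such that, for every horizontal path $h$ and every vertical path $v$,
all connected components of
$$
S^2\setminus\big(F^N(h)\cup F^{-N}(v)\big)
$$
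have area less than $\eps$.

\item A homeomorphism is {\it continuum-wise expansive} \cite{kato} if there is
$c>0$ such that every continuum with more than one point has an iterate of
diameter at least $c$.
\end{enumerate}

For a Smale horseshoe, $F^N(h)$ and $F^{-N}(v)$ follow long pieces of unstable
and stable manifolds, and the filling condition asks that the cells of the
homoclinic tangle have small area. Our main result is the following.

\begin{theorem}\label{main}
Let $f$ be an area-preserving homeomorphism of $S^2$ and let $0<\eps<1/4$. Then
$f$ acts hyperbolically on the $\eps$-balanced curve graph if and only if some
positive iterate of $f$ has an $\eps$-filling horseshoe.
\end{theorem}

{\bf Remark:} The ``if'' part is proved for all $\eps<1/2$. We do not know
whether the ``only if'' part holds for $\eps\geq1/4$. The restriction is needed
only for Lemma~\ref{area}.

\vskip0.2truecm

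The hard direction is the construction of the horseshoe, since the hypothesis
comes with no periodic orbit, braid or rotation number to start from. It rests
on the next theorem, which describes the global dynamics.

\begin{theorem}\label{factor}
Let $0<\eps<1/4$ and let $f$ be an area-preserving homeomorphism of $S^2$ that
acts hyperbolically on the $\eps$-balanced curve graph. Then there are a
continuous surjection $\pi:S^2\to S^2$ and a homeomorphism $g$ of $S^2$ with
$\pi\circ f=g\circ\pi$, such that:
\begin{enumerate}
\item every fiber of $\pi$ is a non-separating continuum of area less than
$\eps$;
\item $g$ is topologically mixing and continuum-wise expansive.
\end{enumerate}
\end{theorem}

The fibers play the role of the islands in a chaotic sea. Quotients of this kind
go back to de Carvalho and Paternain \cite{CP}, who collapse continua of zero
entropy, while in \cite{GT1,GT2} one collapses the continua whose iterates stay
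bounded in the universal cover. Here the fibers are read from the graph. Roughly,
the vertices that avoid a given arc form a convex set, and two points are
identified when they can be joined by arcs for which this set follows arbitrarily
long segments of the axis of $f$.

The largest fiber gives the exact threshold for hyperbolicity.

\begin{corollary}\label{threshold}
Under the hypotheses of Theorem~\ref{factor}, $f$ has positive topological
entropy. Let $a$ be the largest area of a fiber of $\pi$. If $0<\theta\leq a$,
then $f$ acts elliptically on the $\theta$-balanced curve graph. If
$a<\theta<1/2$, then it acts hyperbolically, and there is $T>0$ such that for any
two continua $X,Y$ of area at least $\theta$, the set
$\{n\in\mathbb Z: f^n(X)\cap Y=\emptyset\}$ lies in an interval of length $T$.
\end{corollary}

Our last result gives the same uniformity in the setting of \cite{AT}. Let $f$ be
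a homeomorphism of $A$ isotopic to the identity. Recall that $A$ is a
{\it Birkhoff region of instability} if the forward orbit of every neighborhood
of either boundary circle meets every neighborhood of the other. The
{\it rotation set} of a lift $\widetilde f$ is the interval formed by the mean
horizontal displacements of the invariant probability measures. Call a continuum
{\it lower} if it contains $S^1\times\{0\}$ and misses $S^1\times\{1\}$, and
{\it upper} in the opposite case. Let $\kappa^-$ and $\kappa^+$ be the suprema of
the areas of the invariant lower and upper continua, respectively.

\begin{theorem}\label{uniform}
Let $f$ be an area-preserving homeomorphism of $A$, isotopic to the identity, for
which $A$ is a Birkhoff region of instability and the rotation set has interior.
For every $\eta>0$ there is $T>0$ with the following property. If $X$ is a lower
continuum of area at least $\kappa^-+\eta$ and $Y$ is an upper continuum of area
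at least $\kappa^++\eta$, then $\{n\in\mathbb Z:f^n(X)\cap Y=\emptyset\}$ lies in
an interval of length $T$. In particular, if $X$ and $Y$ are disjoint, then
$f^n(X)$ meets $Y$ whenever $|n|>T$.
\end{theorem}

The point is that $T$ does not depend on $X$ and $Y$, however finely they are
interlaced. The thresholds cannot be improved: for the diffeomorphisms considered
in \cite{AT}, Lemma~1 of that paper shows that $\kappa^-$ and $\kappa^+$ are the
areas of two disjoint invariant continua.

Section~2 collects the tools we need, including a criterion for hyperbolicity. In
Section~3 we prove Theorem~\ref{factor}, then Theorem~\ref{main} and
Corollary~\ref{threshold}, and finally Theorem~\ref{uniform}.

\section{Preliminaries}

\subsection{The graph of continua}

We use two elementary facts repeatedly. An open neighborhood of a proper
subcontinuum of $S^2$ has strictly larger area than the continuum. A connected
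open set of area greater than $t$ contains a smooth closed disk of area greater
than $t$: take a large compact connected subsurface and cut it along arcs.

For $0<\eps<1/2$, let $\G_\eps$ be the graph whose vertices are the continua of
area at least $\eps$ that are disjoint from some other such continuum, with edges
between disjoint continua. Its distance is denoted by $d_\eps$. If $\eps<\eps'$,
then $\G_{\eps'}$ is a subgraph of $\G_\eps$.

Jia and Webb proved that, for every $0<\eps<1/2$, the $\eps$-balanced curve graph
is connected and Gromov hyperbolic \cite[Theorem 3.2]{JW}. The next lemma allows
us to work with $\G_\eps$ instead.

\begin{lemma}\label{qi}
There is a coarsely equivariant quasi-isometry from the $\eps$-balanced curve
graph to $\G_\eps$. In particular, $\G_\eps$ is connected and Gromov hyperbolic.
\end{lemma}

\begin{proof}
Call a closed side of a balanced curve admissible if its complement has area
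greater than $\eps$. Admissible sides are vertices of $\G_\eps$, and every
balanced curve has one because $2\eps<1$. If both sides are admissible, they are
at distance at most $3$. The two outer sides of a pair of disjoint balanced curves
are admissible and adjacent. So choosing an admissible side for each curve gives a
Lipschitz, coarsely equivariant map.

Conversely, let $X_0,\dots,X_k$ be a path in $\G_\eps$, with $k\geq1$. In a small
neighborhood of each $X_i$ choose a smooth disk $D_i$ of area greater than $\eps$,
disjoint from $X_{i\pm1}$ and $D_{i\pm1}$. Then $D_i$ is an admissible side of the
balanced curve $\partial D_i$. As $X_0$ is adjacent to $D_1$, the map is coarsely
onto. If $X_0$ and $X_k$ are sides of $\gamma$ and $\gamma'$, then
$\gamma,\partial D_1,\dots,\partial D_{k-1},\gamma'$ is a path of length $k$.
\end{proof}

\subsection{Projection to an axis}\label{axis}

Let $f$ be a hyperbolic isometry of a Gromov hyperbolic graph, let $O$ be a vertex
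and put $O_n=f^n(O)$. The sequence $(O_n)$ is a quasi-geodesic. For a vertex $Y$,
let $b(Y)$ be the largest integer $n$ that minimizes $d(Y,O_n)$. Then
$b(f(Y))=b(Y)+1$. By the Morse lemma and the thinness of triangles
\cite[Chapter III.H]{BH}, there is an integer $K\geq1$ such that:
\begin{itemize}
\item[(P1)] $|b(Y)-n|\leq K(d(Y,O_n)+1)$ for all $Y$ and $n$;
\item[(P2)] if $b(Y)\leq n-K$ and $b(Y')\geq n+K$, then every geodesic from $Y$ to
$Y'$ has a vertex within distance $K$ of $O_n$.
\end{itemize}

\subsection{Rectangles and transverse pairs}\label{rect}

Given a rectangle $R$, let $\cH(R)$ be the family of compact sets that meet every
vertical path, and $\cV(R)$ the family of those that meet every horizontal path.
It is classical that a member of $\cH(R)$ contains a subcontinuum of $R$ joining
the left side to the right side. So each of its neighborhoods contains a
horizontal path, and it meets every member of $\cV(R)$. Moreover, a neighborhood
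of a horizontal path contains uncountably many disjoint horizontal arcs, and hence
one of zero area. The same statements hold with the two directions exchanged.

Two families $\cH,\cV$ of compact sets form a {\it transverse pair} for $F$ if
$F(\cH)\subset\cH$, $F^{-1}(\cV)\subset\cV$, and every member of $\cH$ meets every
member of $\cV$.

Let $R$ be a horseshoe for $F$. Taking horizontal paths in shrinking neighborhoods
of $X\in\cH(R)$, we see that $F(X\cap N_i)\in\cH(R)$ for $i=1,2$. In the same way,
$F^{-1}(\cV(R))\subset\cV(R)$. Hence $\cH(R),\cV(R)$ is a transverse pair. It also
follows, by induction, that every finite itinerary through $N_1$ and $N_2$ is
realized by an orbit, so the entropy of $F$ is at least $\log2$.

The following criterion is in the spirit of the nesting argument of Masur and
Minsky \cite{MM}.

\begin{lemma}\label{age}
Let $\G$ be a connected graph whose vertices are compact subsets of a surface,
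adjacent vertices being disjoint, and let $f$ be a homeomorphism that induces an
automorphism of $\G$. Let $\cH,\cV$ be a transverse pair for $F=f^q$, $q\geq1$.
Assume that:
\begin{enumerate}
\item for some $N\geq1$, every vertex $X$ satisfies $F^N(X)\in\cH$ or
$F^{-N}(X)\in\cV$;
\item some vertex belongs to $\cH$ and some vertex does not.
\end{enumerate}
Then $d(X,f^n(X))\geq |n|/(2Nq)$ for every vertex $X$ and every $n\in\mathbb Z$.
\end{lemma}

\begin{proof}
Let $t(X)=\inf\{k:F^k(X)\in\cH\}\in\mathbb Z\cup\{\pm\infty\}$. Suppose that $X,Y$
are adjacent and $F^k(X)\in\cH$. Then $F^k(Y)\notin\cV$, so the first hypothesis,
applied to $F^{k+N}(Y)$, gives $F^{k+2N}(Y)\in\cH$. Thus $t(Y)\leq t(X)+2N$. By
the second hypothesis, $t\leq0$ at some vertex and $t>0$ at another. Since $\G$ is
connected, $t$ is finite everywhere and $2N$-Lipschitz. The function
$s(X)=\sum_{j=0}^{q-1}t(f^j(X))$ is then $2Nq$-Lipschitz and satisfies
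$s(f(X))=s(X)-1$.
\end{proof}

\subsection{Rotational horseshoes}

The next result is used only for Theorem~\ref{uniform}. Let
$p:\mathbb R\times[0,1]\to A$ be the covering map.

\begin{proposition}\label{rot}
Under the hypotheses of Theorem~\ref{uniform}, there are a lift $G$ of a positive
iterate of $f$, a rectangle $R\subset\mathbb R\times(0,1)$ and integers $j_1,j_2$
such that $R+(j_1,0)$ and $R+(j_2,0)$ are disjoint, and $G(h)$ meets both
$v+(j_1,0)$ and $v+(j_2,0)$ for every horizontal path $h$ and every vertical path
$v$ of $R$.
\end{proposition}

This follows from \cite[Theorem A.1 and Section 2.6]{piran}, a geometric form of
the forcing result \cite[Proposition 2]{AT}. That theorem gives horizontal
Markovian intersections of $G(R)$ with two disjoint translates of $R$, which imply
the stated property. It applies to an invariant open annulus whose ends are
Birkhoff related and which contains two periodic points with different rotation
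numbers. The interior of $A$ is such an annulus, because every rational in the
interior of the rotation set is realized by a periodic orbit
\cite[Section 1]{AT}.

\section{Proofs}

\subsection{Proof of Theorem~\ref{factor}}\label{sfactor}

Fix $\eps'$ with $2\eps<\eps'<1/2$. Since $\G_{\eps'}$ is a subgraph of $\G_\eps$,
the map $f$ acts hyperbolically on $\G_{\eps'}$ too. Unless otherwise stated,
vertices and the distance $d$ refer to $\G_{\eps'}$, and $O_n$, $b$ and $K$ are as
in Subsection~\ref{axis} for this graph. We also fix a vertex $O'$ adjacent to $O$
and put $O_n'=f^n(O')$.

In this subsection and the next, a {\it tree} is a finite tree topologically
embedded in $S^2$ and of zero area. Arcs are also assumed to have zero area, and a
point counts as an arc. Recall that every finite tree in $S^2$ can be made
polygonal by a homeomorphism of the sphere. For a tree $T$, let $Q(T)$ be the set
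of vertices disjoint from $T$.

\begin{lemma}\label{push}
Let $T$ be a tree.
\begin{enumerate}
\item Any two vertices of $Q(T)$ are joined by a geodesic contained in $Q(T)$.
\item Let $J$ be an arc that meets $T$ exactly in one endpoint of $J$. If
$Y\in Q(T)$ and $Y'\in Q(J)$, then there is $Y''\in Q(T\cup J)$ with
$d(Y'',Y')\leq d(Y,Y')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y=Z_0,\dots,Z_k=Y'$ be a geodesic between the two given vertices. We may
assume that $k\geq1$. Let $x$ be any point of $T$ in the first case, and the point
of $T\cap J$ in the second. Choose connected open neighborhoods $U_i$ of $Z_i$,
with consecutive ones disjoint and with $U_0\cap T=\emptyset$. Each
$U_i\setminus\{x\}$ contains a continuum $Z_i'$ of area greater than $\eps'$. Let
$B$ be a small disk around $x$ that misses all the $Z_i'$, and let
$\delta=\min_i\mu(Z_i')-\eps'>0$.

In the first case, take a disk neighborhood $D$ of $T$, of area less than $\delta$
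and disjoint from $Y\cup Y'$. There is a homeomorphism $\varphi$, supported in
$D$, such that $\varphi^{-1}(T)\subset B$. It need not preserve area, but each
$\varphi(Z_i')$ contains $Z_i'\setminus D$ and so has area greater than $\eps'$.
Therefore $Y,\varphi(Z_1'),\dots,\varphi(Z_{k-1}'),Y'$ is a path of length $k$ in
$Q(T)$.

In the second case, take a closed disk $D$ of area less than $\delta$, disjoint
from $Y'$, which contains $J\setminus\{x\}$ in its interior and meets $T$ only at
$x$. There is a homeomorphism $\varphi$, supported in $D$ and fixing $T$
pointwise, such that $\varphi^{-1}(J)\subset B$. Then
$\varphi(Z_0'),\dots,\varphi(Z_{k-1}'),Y'$ is a path of length $k$, and
$Y''=\varphi(Z_0')$ misses both $T$ and $J$.
\end{proof}

The complement of one tree, or of two disjoint trees, is connected and has full
area, so it contains a vertex. Define
$$
\ell(T)=\inf_{Y\in Q(T)}b(Y)\in\mathbb Z\cup\{-\infty\},\qquad
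r(T)=\sup_{Y\in Q(T)}b(Y)\in\mathbb Z\cup\{+\infty\}.
$$
Applying $f$ adds $1$ to both numbers. Passing to a subtree can only decrease
$\ell$ and increase $r$. Furthermore,
\begin{equation}\label{disjoint}
T\cap T'=\emptyset\quad\Longrightarrow\quad \ell(T)\leq r(T').
\end{equation}
One should think of an arc with very large $\ell$ as a long unstable arc, and of
an arc with very negative $r$ as a long stable arc. By (\ref{disjoint}), two such
arcs always meet. We call a tree $T$ {\it $n$-short} if $\ell(T)\leq-n$ and
$r(T)\geq n$. Subtrees of $n$-short trees are $n$-short.

\begin{lemma}\label{short}
Let $L=K+K(3K+1)$ and $n\geq L$.
\begin{enumerate}
\item If $T$ is $n$-short and $|k|\leq n-K$, then some vertex of $Q(T)$ is within
distance $K$ of $O_k$.
\item If a tree $T$ and an arc $J$ are $n$-short and meet exactly in one endpoint
of $J$, then $T\cup J$ is $(n-L)$-short.
\item Every tree of sufficiently small diameter, depending only on $n$, is
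$n$-short.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item follows from (P2) and the first part of Lemma~\ref{push}.

For the second, let $k=\pm(n-K)$. Both $Q(T)$ and $Q(J)$ come within distance $K$
of $O_k$. By the second part of Lemma~\ref{push}, some $Y''\in Q(T\cup J)$ is
within distance $3K$ of $O_k$. Then (P1) gives $|b(Y'')-k|\leq K(3K+1)$.

For the third, let $k=\pm(n+2K)$. A small enough tree misses one of the disjoint
compact sets $O_k$ and $O_k'$. By (P1), the values of $b$ at these two vertices
are within $2K$ of $k$.
\end{proof}

Let $E_n\subset S^2\times S^2$ be the set of pairs of endpoints of $n$-short arcs.
These relations are symmetric and decrease with $n$. By Lemma~\ref{short}, each
contains a neighborhood of the diagonal. Given $n$-short arcs from $x$ to $y$ and
from $z$ to $y$, stop the second when it first meets the first. The resulting tree
is $(n-L)$-short and contains $x$ and $z$. So, for large $n$,
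$$
E_n\circ E_n\subset E_{n-L},\qquad
\overline{E_n}\subset E_n\circ E_n\circ E_n\subset E_{n-2L},\qquad
(f\times f)^{\pm1}(E_n)\subset E_{n-1}.
$$
Consequently $E=\bigcap_nE_n=\bigcap_n\overline{E_n}$ is a closed invariant
equivalence relation.

Its classes are continua. Indeed, if $(x,y)\in E$, take $n$-short arcs $J_n$ from
$x$ to $y$ and a Hausdorff limit of a subsequence. Since
$\{x\}\times J_n\subset E_n$, this limit is a continuum that contains $x$ and $y$
and lies in the class of $x$.

So far, the whole sphere could be a single class. The next lemma rules this out,
and it is the reason for working with two graphs.

\begin{lemma}\label{area}
Every class of $E$ has area less than $\eps$.
\end{lemma}

\begin{proof}
Suppose that a class $C$ has area at least $\eps$. We will show that
$d_\eps(O_0,O_n)\leq2K+6$ for all $n\geq L$, which contradicts the hyperbolicity of
$f$ on $\G_\eps$. Fix $n$, and let $\delta>0$ be smaller than the spherical
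distance between $O_k$ and $O_k'$ for $k=0$ and $k=n$.

There are pairwise disjoint closed round disks $B_1,\dots,B_m$, of diameter less
than $\delta$ and centered at points $x_1,\dots,x_m$ of $C$, such that
$$
\eps<\sum_i\mu(B_i)<\eps'-\eps.
$$
To find them, use only disks of area less than $\eps'-2\eps$. If $C\neq S^2$,
center the first one at a boundary point of $C$, so that $\mu(C\cup B_1)>\eps$.
Then cover almost all of the rest of $C$ by Vitali's theorem, and stop as soon as
the total area exceeds $\eps$.

Choose slightly smaller concentric disks $B_i'$, still of total area greater than
$\eps$. Let $\psi:S^2\to S^2$ be a continuous map which is the identity outside
the $B_i$, collapses each $B_i'$ to $x_i$, and sends $B_i\setminus B_i'$
homeomorphically onto $B_i\setminus\{x_i\}$. Preimages of disjoint continua are
disjoint continua, and
$$
\mu(\psi^{-1}(Z))\geq\mu(Z)-(\eps'-\eps).
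$$
So $\psi^{-1}$ takes paths of $\G_{\eps'}$ to paths of $\G_\eps$.

Each $x_i$ is joined to $x_1$ by an $(n+K+mL)$-short arc. Attach these arcs one at
a time, stopping each when it first meets the tree already built. By
Lemma~\ref{short}, this gives an $(n+K)$-short tree $T$ containing all the $x_i$.
The continuum $X=\psi^{-1}(T)$ contains every $B_i'$, so its area is greater than
$\eps$.

Let $k\in\{0,n\}$ and take $Y\in Q(T)$ with $d(Y,O_k)\leq K$. In $\G_\eps$, the
continuum $X$ is adjacent to $\psi^{-1}(Y)$, which is within distance $K$ of
$\psi^{-1}(O_k)$. Since $\psi$ moves points by less than $\delta$, the set
$\psi^{-1}(O_k)$ is disjoint from $O_k'$. Hence $d_\eps(X,O_k)\leq K+3$ for both
values of $k$, as required.
\end{proof}

Let $\Sigma=S^2/E$, a compact connected metrizable space with more than one point.
Fix a metric $\varrho$ on it, let $\pi:S^2\to\Sigma$ be the projection, and let $g$
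be the homeomorphism induced by $f$. Since the compact sets $\overline{E_n}$
decrease to $E$,
\begin{equation}\label{diam}
\sup\{\operatorname{diam}\pi(J): J\text{ is an $n$-short arc}\}\longrightarrow0
\quad\text{as }n\to\infty.
\end{equation}

Call an arc $J$ {\it active} if $\ell(J)$ and $r(J)$ are both finite. By
(\ref{disjoint}), if $J$ and $J'$ are active, then $f^k(J)$ meets $J'$ for all
large $|k|$.

\begin{lemma}\label{active}
For every non-empty open set $W\subset\Sigma$, there is a closed round disk in
$\pi^{-1}(W)$ whose interior contains an active arc.
\end{lemma}

\begin{proof}
Take a small disk in $\pi^{-1}(W)$ centered at a boundary point of a class. The
inequivalent pairs in its interior form a non-empty open set. Since $f\times f$
preserves $\mu\times\mu$, one such pair $(x,y)$ is both forward and backward
recurrent. Let $J$ be the geodesic segment from $x$ to $y$.

Suppose that $\ell(J)=-\infty$. As $r(J)>-\infty$, for each $n$ the arc $f^k(J)$ is
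$n$-short for all large $k$. By recurrence, $(x,y)\in\overline{E_n}$ for every $n$,
a contradiction. Backward recurrence excludes $r(J)=+\infty$ in the same way.
\end{proof}

\begin{lemma}\label{cut}
Given $c,\eta>0$, there is $k_0$ with the following property. If $J,J'$ are arcs
with $r(J)\leq c$ and $\ell(J')\geq-c$, and $k\geq k_0$, then every continuum $X$
disjoint from $f^{-k}(J)\cup f^k(J')$ satisfies
$\operatorname{diam}\pi(X)<\eta$.
\end{lemma}

\begin{proof}
Any two points of $X$ are joined by a polygonal arc $\gamma$ that also misses
$f^{-k}(J)\cup f^k(J')$. By (\ref{disjoint}), $\ell(\gamma)\leq c-k$ and
$r(\gamma)\geq k-c$. Now apply (\ref{diam}).
\end{proof}

We can now check the conclusions of the theorem. Lemma~\ref{active} and the
observation preceding it show that $g$ is topologically mixing.

To prove expansivity, fix active arcs $I_1,I_2$ whose projections are disjoint. Let
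$Z\subset\Sigma$ be a continuum with more than one point. Since the fibers are
connected, $X=\pi^{-1}(Z)$ is a continuum. By Lemma~\ref{cut}, for large $k$ it
cannot happen that each of $f^k(X)$ and $f^{-k}(X)$ misses one of $I_1,I_2$. So
some iterate of $X$ meets both arcs, and the corresponding iterate of $Z$ has
diameter at least $\varrho(\pi(I_1),\pi(I_2))$.

Finally, suppose that a class $C$ separates the sphere. Let $U,U'$ be distinct
components of $S^2\setminus C$, with $\mu(U)\leq1/2$. Both are unions of classes.
By mixing, for large $k$ each of $f^k(U)$ and $f^{-k}(U)$ meets both $U$ and $U'$.
Being connected unions of classes, they both contain $C$. Thus $C\subset f^k(U)$
and $f^k(C)\subset U$. The set $S^2\setminus U$ is connected, contains $C$ and
misses $f^k(C)$. It therefore lies in $f^k(U)$, which is the component of
$S^2\setminus f^k(C)$ containing $C$. This gives
$$
\mu(U)=\mu(f^k(U))>\mu(S^2\setminus U)\geq1/2,
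$$
a contradiction. So the classes form a non-trivial upper semicontinuous
decomposition of $S^2$ into non-separating continua. By Moore's theorem
\cite{moore}, $\Sigma$ is a sphere. $\qed$

\subsection{Proof of Theorem~\ref{main} and Corollary~\ref{threshold}}

Suppose first that $\eps<1/2$ and that $R$ is an $\eps$-filling horseshoe for
$F=f^q$, with $N$ as in the definition. We apply Lemma~\ref{age} to $\G_\eps$ and
the transverse pair $\cH(R),\cV(R)$.

If a continuum $X$ satisfies $F^N(X)\notin\cH(R)$ and $F^{-N}(X)\notin\cV(R)$, then
it misses $F^N(h)\cup F^{-N}(v)$ for some horizontal $h$ and vertical $v$. So
$\mu(X)<\eps$. This gives the first hypothesis. For the second, a vertex disjoint
from a vertical arc is not in $\cH(R)$. A vertex $X$ disjoint from a horizontal arc
is not in $\cV(R)$, and hence $F^{2N}(X)\in\cH(R)$. We conclude that
\begin{equation}\label{linear}
d_\eps(X,f^n(X))\geq\frac{|n|}{2Nq}
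\end{equation}
for every vertex $X$, so $f$ acts hyperbolically.

For the converse we keep the notation of Subsection~\ref{sfactor}. Let $a$ be the
supremum of the areas of the fibers. Since the fibers are disjoint, it is attained,
and so $a<\eps$. It suffices to prove the following.

\begin{proposition}\label{horse}
Some positive iterate of $f$ has a horseshoe which is $\theta$-filling for every
$\theta>a$.
\end{proposition}

\begin{proof}
We look for a rectangle in which $\ell$ is bounded below on horizontal arcs and $r$
is bounded above on vertical arcs. It will be a thin strip between two long
unstable arcs that were far apart in the past.

\vskip0.2truecm

{\it Choice of the rectangle.} By Lemma~\ref{active}, there are closed round disks
$D_1,D_2$ with disjoint projections and active arcs
$I_i\subset\operatorname{int}D_i$. Let $W$ be the closed annulus between the two
disks. We choose, in this order:
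\begin{itemize}
\item an integer $c$ bounding $|\ell(I_i)|$ and $|r(I_i)|$ for $i=1,2$;
\item $\eta>0$ with $6\eta<\varrho(\pi(D_1),\pi(D_2))$;
\item $n\geq1$ such that $n$-short arcs have projections of diameter less than
$\eta$, and $k=n+c$;
\item $\delta>0$ such that $\pi\circ f^{-k}$ sends points at distance less than
$\delta$ to points at distance less than $\eta$, and such that $W\cap B(x,\delta)$
is connected for all $x\in W$;
\item $m\geq2$ such that all the sets $W\cap B(x,\delta)$, $x\in W$, have area
greater than $1/m$;
\item active arcs $J_1,\dots,J_m$ with pairwise disjoint projections, and
$n'\geq1$ such that no $n'$-short arc meets two of them;
\item $M\geq c+n'$ so large that, for every $i$, the arc $f^M(J_i)$ meets both
$I_1$ and $I_2$ and satisfies $r(f^M(J_i))\geq n+k$.
\end{itemize}
These choices are possible by (\ref{diam}) and Lemma~\ref{active}.

Each $f^M(J_i)$ contains an arc $\sigma_i$ that joins $\partial D_1$ to
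$\partial D_2$ through the interior of $W$. These $m$ arcs are disjoint and cut $W$
into $m$ rectangles. Let $R$ be one of area at most $1/m$. Its top and bottom are
arcs $\sigma_i,\sigma_j$ with $i\neq j$, and its left and right sides lie in
$\partial D_1$ and $\partial D_2$. As $R$ is disjoint from $I_1$, (\ref{disjoint})
gives
\begin{equation}\label{upper}
\ell(\gamma)\leq c\quad\text{for every arc }\gamma\subset R.
\end{equation}

{\it Vertical arcs.} If $v$ is a vertical arc, then $f^{-M}(v)$ joins $J_i$ to
$J_j$, so it is not $n'$-short. By (\ref{upper}), $\ell(f^{-M}(v))\leq-n'$.
Therefore
\begin{equation}\label{vertical}
r(v)<n'+M.
\end{equation}

{\it Horizontal arcs.} For $x\in R$, the connected set $W\cap B(x,\delta)$ has
larger area than $R$, so it meets $\sigma_i\cup\sigma_j$. By (\ref{upper}) and the
choice of $M$, the arcs $f^{-k}(\sigma_i)$ and $f^{-k}(\sigma_j)$ are $n$-short.
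Thus the connected set $\pi(f^{-k}(R))$ lies in the $\eta$-neighborhood of the
union of two sets of diameter less than $\eta$, and its diameter is at most
$6\eta$. It follows that $f^{-k}(R)$ misses $I_1$ or $I_2$. By (\ref{disjoint}),
$$
r(\gamma)\geq k-c=n\quad\text{for every arc }\gamma\subset R.
$$

For $s=1,2$, let
$$
N_s=\{x\in R:\varrho(\pi(x),\pi(D_s))\leq\eta\}.
$$
These are disjoint compact sets. Every horizontal arc $h$ has a subarc
$\gamma_s\subset N_s$ whose projection has diameter at least $\eta$. This subarc is
not $n$-short, while $r(\gamma_s)\geq n$. So $\ell(\gamma_s)>-n$, and in particular
$\ell(h)>-n$.

\vskip0.2truecm

{\it The horseshoe property.} Let $q=n+n'+M$ and $F=f^q$. For every vertical arc
$v$, (\ref{vertical}) gives $\ell(F(\gamma_s))>n'+M>r(v)$. By (\ref{disjoint}),
$F(h\cap N_s)$ meets $v$. Every neighborhood of a horizontal or vertical path
contains an arc of the same kind, so by compactness this holds for all horizontal
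and vertical paths. Hence $R$ is a horseshoe for $F$.

\vskip0.2truecm

{\it The filling property.} Let $a<\theta'<\theta$. Every point of $\Sigma$ has a
neighborhood whose preimage has area less than $\theta'$. By compactness, there is
$\eta'>0$ such that every continuum whose projection has diameter less than $\eta'$
has area less than $\theta'$.

By Lemma~\ref{cut} and the bounds on $\ell(h)$ and $r(v)$, there is $N$ such that
every continuum $X$ disjoint from $F^N(h)\cup F^{-N}(v)$, for some horizontal arc
$h$ and some vertical arc $v$, has area less than $\theta'$. The same is true when
$h$ and $v$ are paths, since they can be replaced by nearby arcs whose images still
miss $X$. So every component of $S^2\setminus(F^N(h)\cup F^{-N}(v))$ has area at
most $\theta'$.
\end{proof}

This completes the proof of Theorem~\ref{main}. $\qed$

\vskip0.2truecm

We turn to Corollary~\ref{threshold}. The horseshoe gives positive entropy. If
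$0<\theta\leq a$, a fiber of area $a$ is periodic, because $f$ permutes the fibers
and preserves area. Its complement is connected and has area greater than $3/4$, so
it is a vertex of $\G_\theta$. Thus $f$ is elliptic.

If $a<\theta<1/2$, then Proposition~\ref{horse} shows that (\ref{linear}) holds in
$\G_\theta$. Let $X,Y$ be continua of area at least $\theta$. If $f^m(X)$ and
$f^n(X)$ both miss $Y$, then they are vertices at distance at most $2$, and so
$|m-n|\leq4Nq$. $\qed$

\subsection{Proof of Theorem~\ref{uniform}}

Consider the lower continua of area at least $\kappa^-+\eta$ and the upper continua
of area at least $\kappa^++\eta$. Join a lower one to an upper one when they are
disjoint, and discard the isolated vertices. Call the resulting graph $\G$. If it
is empty there is nothing to prove. Otherwise the interval
$I=(\kappa^-+\eta,\,1-\kappa^+-\eta)$ is non-empty.

We first check that $\G$ is connected. Two adjacent vertices are separated by a
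smooth essential curve, the area below which belongs to $I$. Each of the two
vertices is adjacent to one closed side of this curve. Using nearby parallel
curves, one sees that both sides of such a curve lie in a single component of $\G$,
and that this component does not change under small isotopies. The curve is a leaf
of the image of the horizontal foliation by a diffeomorphism isotopic to the
identity. Following, along the isotopy, the leaf that has the same area below it,
we reach a horizontal circle. The horizontal circles with height in $I$ all give
the same component, so $\G$ is connected.

Let $G$, $R$, $j_1$ and $j_2$ be given by Proposition~\ref{rot}, where $G$ lifts
$F=f^q$. Let $\cH$ be the family of compact sets $X\subset A$ such that $p^{-1}(X)$
meets every vertical path of $R$, and define $\cV$ likewise with horizontal paths.
Since $p^{-1}(X)$ is invariant under integer translations, the argument of
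Subsection~\ref{rect} shows that $\cH,\cV$ is a transverse pair for $F$. It remains
to verify the two hypotheses of Lemma~\ref{age}.

\vskip0.2truecm

{\it First hypothesis.} Choose $\delta>0$ with
$p(R\cup G(R))\subset S^1\times[\delta,1-\delta]$. Let $X$ be a lower continuum
with $X\notin\cH$ and $F^{-1}(X)\notin\cV$. For some horizontal $h$ and vertical
$v$, the set $p^{-1}(X)$ misses the path-connected set
$$
\big(v+(j_1,0)\big)\cup G(h)\cup\big(v+(j_2,0)\big).
$$
Hence $X$ misses a homotopically non-trivial loop in $S^1\times[\delta,1-\delta]$.
It follows that $X\subset A'=S^1\times[0,1-\delta]$.

Now let $X$ be a lower continuum with $F^N(X)\notin\cH$ and $F^{-N}(X)\notin\cV$.
The previous paragraph applies to $F^k(X)$ for all $|k|<N$. So $X$ is contained in
the component $\Lambda_N$ of $\bigcap_{|k|<N}F^{-k}(A')$ that contains
$S^1\times\{0\}$. The sets $\Lambda_N$ decrease to an $F$-invariant lower continuum
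$\Lambda$. The union $\bigcup_{j=0}^{q-1}f^j(\Lambda)$ is an $f$-invariant lower
continuum, so $\mu(\Lambda)\leq\kappa^-$. For large $N$ we have
$\mu(\Lambda_N)<\kappa^-+\eta$, and then $X$ is not a vertex. Upper continua are
treated in the same way.

\vskip0.2truecm

{\it Second hypothesis.} A horizontal arc of $R$ has two disjoint subarcs that $G$
maps to horizontal arcs of translates of $R$. By induction, it has $2^k$ disjoint
subarcs that $G^k$ maps to such arcs. For large $k$, one of them has arbitrarily
small diameter. Its projection then lies below a smooth essential curve, the area
below which belongs to $I$. So it is contained in a vertex $X$, and
$F^k(X)\in\cH$. The same argument, with vertical arcs and $G^{-1}$, gives a vertex
in $\cV$. Any neighbor of that vertex is not in $\cH$.

\vskip0.2truecm

Lemma~\ref{age} therefore applies to $\G$. Let $X$ and $Y$ be as in the statement
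of the theorem. If $f^m(X)$ and $f^n(X)$ both miss $Y$, then they are vertices of
$\G$ at distance at most $2$. Hence $|m-n|\leq4Nq$, and we may take $T=4Nq$.
$\qed$

\end{document}
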